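# Hausdorff measures of Lévy trees and of super-Brownian motion with general branching

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a Lévy tree of finite Hausdorff dimension, with branching mechanism $\psi$, has an exact Hausdorff measure if and only if $\limsup_{\lambda\to\infty}\lambda\psi'(\lambda)/\psi(\lambda)=2$. We prove the integral test conjectured by Duquesne and Le Gall for stable trees and their level sets, for arbitrary gauges and a wide class of $\psi$. We also prove the corresponding tests for the support and the range of $\psi$-super-Brownian motion in every dimension, including the critical ones.

## 1. Introduction

Let
$$\psi(\lambda)=\alpha\lambda+\beta\lambda^2+\int_0^\infty(e^{-\lambda x}-1+\lambda x)\,\pi(dx),$$
where $\alpha,\beta\ge0$, $\int(x\wedge x^2)\,\pi(dx)<\infty$ and $\int^\infty d\lambda/\psi(\lambda)<\infty$. The exploration process of Le Gall and Le Jan [LL], whose Markov structure is studied by Abraham and Delmas [AD], codes a compact real tree $T$. This is the $\psi$-Lévy tree, the genealogy of $\psi$-super-Brownian motion. We write $N$ for its excursion measure.

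The time parameter of the exploration induces the mass measure $m$ on $T$. We ask for the exact size of $T$ and of the superprocess, and in particular whether $m$ is a Hausdorff measure.

A *gauge* is a right-continuous nondecreasing function $g$ on $[0,\infty)$ with $g(0)=0$ and $g>0$ on $(0,\infty)$. No doubling condition is assumed. We write $\mathcal H^g$ for the associated Hausdorff measure.

### Previous results

*Trees.* Duquesne and Le Gall computed $\dim_HT$ when $\psi(\lambda)\ge\lambda^{1+\varepsilon}$ for large $\lambda$ [DL2]. In [DL3] they proved that for the Brownian tree $m$ is a multiple of $\mathcal H^g$, with $g(r)=r^2\log\log(1/r)$. For $\psi(\lambda)=\lambda^\gamma$ with $1<\gamma<2$, and
$$g_u(r)=r^{\gamma/(\gamma-1)}\,(\log 1/r)^{1/(\gamma-1)}\,(\log\log 1/r)^u,$$
they proved that $\mathcal H^{g_u}(T)=\infty$ for $u>1/(\gamma-1)$ and $\mathcal H^{g_u}(T)=0$ for $u<0$. They conjectured an integral test for stable trees and their level sets, and proved its convergence half.

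Duquesne [D1] proved that these trees have no *regularly varying* exact gauge. He records that the divergence half of the conjecture remains open, the case $u<0$ being the best result. Exact packing measures of Lévy trees are found in [D2]. For boundaries of Galton–Watson trees, Watanabe [W] has an existence criterion, and a zero–infinity test that holds after an exceptional set is removed.

*Superprocesses.* For quadratic branching, the exact Hausdorff measures of the support and the range are known [P, DIP, DP, LP, LG]. For other mechanisms, the best results I know are the Hausdorff dimensions [De, DL2] and the packing measure of the range [DD].

### New results

Put
$$\varphi(\lambda)=\frac{\psi(\lambda)}{\lambda},\qquad i_-=\liminf_{\lambda\to\infty}\frac{\lambda\psi'(\lambda)}{\psi(\lambda)},\qquad i_+=\limsup_{\lambda\to\infty}\frac{\lambda\psi'(\lambda)}{\psi(\lambda)} .$$
Then $1\le i_-\le i_+\le2$. If $\psi$ is regularly varying with index $\gamma$, then $i_\pm=\gamma$.

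**Theorem A.**

1. For every $\psi$ and every gauge $g$ there is a constant $c(g)\in[0,\infty]$ such that, $N$-a.e., $\mathcal H^g=c(g)\,m$ if $c(g)<\infty$, and $\mathcal H^g(T)=\infty$ if $c(g)=\infty$. Call $g$ *exact* if $0<c(g)<\infty$.
2. If $i_+<2$, there is no exact gauge.
3. If $i_+=2$ and $\dim_HT<\infty$, there is a continuous exact gauge.

By part 1, $\dim_HT$ is deterministic. The condition $i_+=2$ says that $\psi$ looks quadratic along some sequence of scales. Theorem A thus parallels Kesten's theorem relating the law of the iterated logarithm to partial attraction to the normal law [K]. As there, the construction uses sparse scales, and we do not claim that the gauge in part 3 is doubling.

**Theorem B.** Suppose $1<i_-\le i_+<2$, and let $g$ be any gauge. Then $N$-a.e.
$$\mathcal H^g(T)=0\ \text{ or }\ \infty\quad\text{according as}\quad\int_0^1\varphi\Big(\frac r{g(r)}\Big)dr=\infty\ \text{ or }<\infty .$$
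For each $a>0$, the same holds for the level set $T(a)$, a.e. on $\{T(a)\neq\emptyset\}$, with the integral $\int_0^1\varphi(1/g(r))\,dr$.

For $\psi(\lambda)=\lambda^\gamma$ this is the conjecture of [DL3]. In particular, $\mathcal H^{g_u}(T)=0$ exactly when $u\le1/(\gamma-1)$.

Let $(Y_t)$ be $\psi$-super-Brownian motion in $\mathbb R^d$, started from a nonzero finite measure. Its range is $\mathcal R=\bigcup_{\varepsilon>0}\overline{\bigcup_{t\ge\varepsilon}\operatorname{supp}Y_t}$.

**Theorem C.** Suppose $1<i_-\le i_+<2$ and $d\geq 1$. Let $g$ be a gauge such that $g(r)/r^d$ is nonincreasing and tends to $\infty$ as $r\to0$. For each $t>0$, a.s. on $\{Y_t\ne0\}$,
$$\mathcal H^g(\operatorname{supp}Y_t)=0\ \text{ or }\ \infty\quad\text{according as}\quad\int_0^1\varphi\Big(\frac1{g(r)}\Big)r\,dr=\infty\ \text{ or }<\infty .$$
The same holds a.s. for $\mathcal R$, with the integral $\int_0^1\varphi(r^2/g(r))\,r\,dr$. For $g(r)=r^d$, both statements hold with "positive measure" in place of "infinite measure".

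The condition on $g$ loses nothing. On $\mathbb R^d$, any $\mathcal H^g$ is comparable to $\mathcal H^{g_*}$ with $g_*(r)=r^d\inf_{s\le r}g(s)/s^d$. If $g_*(r)/r^d$ is bounded, this is a multiple of Lebesgue measure. So for $\gamma$-stable branching the support has no exact gauge when $d\ge2/(\gamma-1)$, and the range has none when $d\ge 2\gamma/(\gamma-1)$.

Section 7 shows that the hypotheses of Theorems A(3) and B cannot be dropped. We do not classify infinite-dimensional trees with $i_+=2$.

**Method.** The classical upper bound covers the points of high density by heavy balls and counts the remaining points separately. This is where the gap $0\le u\le1/(\gamma-1)$ arises. We instead prove a nonlinear recursion for the expected cost of an *optimal* cover (Lemma 5), so no exceptional set appears.

## 2. Preliminaries

Write $d_T$ for the metric, $|y|$ for the height of $y$, and $y\wedge z$ for the most recent common ancestor. Balls $B(y,r)$ are open. Put $T[a,b]=\{y:a\le|y|\le b\}$ and $T(a)=T[a,a]$. The *subtrees above level $a$* are the closures of the components of $\{|y|>a\}$. Let $r_n=2^{-n}$. The letters $C,\kappa$ denote positive constants that may change from line to line.

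We use the following facts from [DL1] and [DL2, §4]. There are local time measures $\ell^a$ on $T(a)$ with $m=\int_0^\infty\ell^a\,da$. Put $Z_a=\ell^a(T)$.

* **Branching property.** Given the tree below level $a$, the subtrees above $a$, with their roots, form a Poisson measure of intensity $\ell^a\otimes N$. For $b>a$, $\ell^b$ is the sum of their local times at level $b-a$.
* $N[Z_a]=e^{-\alpha a}$ and $N[1-e^{-\lambda Z_a}]=u_a(\lambda)$, where $\partial_au_a=-\psi(u_a)$ and $u_0(\lambda)=\lambda$.
* $N(T(a)\ne\emptyset)=N(Z_a>0)=v(a)$, where $v$ is the inverse of $J(\lambda)=\int_\lambda^\infty dx/\psi(x)$. Also $u_t(v(s))=v(s+t)$.

The function $\varphi$ is increasing, concave and unbounded, and $\varphi(K\lambda)\le K\varphi(\lambda)$ for $K\ge1$. Since $\lambda\varphi'/\varphi=\lambda\psi'/\psi-1$, there are $\delta\in(0,1)$ and $\Lambda$ such that, for $\lambda\ge\Lambda$ and $K\ge1$,
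$$\varphi(K\lambda)\le K^{1-\delta}\varphi(\lambda)\quad\text{if } i_+<2,\tag{1}$$
$$\varphi(K\lambda)\ge K^{\delta}\varphi(\lambda)\quad\text{if } i_->1.\tag{2}$$
Inequality (2) gives $J(\lambda)\le1/(\delta\varphi(\lambda))$ and $J(K\lambda)\le K^{-\delta}J(\lambda)$. Hence, if $i_->1$, for small $r$,
$$r\varphi(v(r))\le1/\delta,\qquad v(r/2)\le2^{1/\delta}v(r).\tag{3}$$

An index $\iota\in\{0,1\}$ will distinguish level sets ($\iota=0$) from the whole tree ($\iota=1$). Put $I_\iota(g)=\int_0^1\varphi(r^\iota/g(r))\,dr$. By monotonicity of $g$, for every $b>0$,
$$I_\iota(g)<\infty\iff\sum_{n\geq 0} r_n\,\varphi\big(r_n^\iota/g(br_n)\big)<\infty.\tag{4}$$

Our estimates are expressed through the function
$$F_r(x)=N[(Z_r-x)_+].$$

**Lemma 1.**

(a) $F_r(1/\lambda)\le1\wedge r\varphi(\lambda)$.

(b) If $i_+<2$, then $F_r(1/\lambda)\ge\kappa\,(1\wedge r\varphi(\lambda))$ for all small $r$ and large $\lambda$.

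(c) If $i_+=2$, there is a sequence of pairs $(r,\lambda)$, with $r\in\{r_n\}$, $r\to0$ and $\lambda\to\infty$, along which $F_{tr}(x/\lambda)\to e^{-x/t}$ for all $t,x>0$.

*Proof.* By Fubini's theorem,
$$\int_0^\infty e^{-x}F_r(x/\lambda)\,dx=\frac1\lambda N\big[e^{-\lambda Z_r}-1+\lambda Z_r\big]=e^{-\alpha r}-\frac{u_r(\lambda)}\lambda\le r\varphi(\lambda).\tag{5}$$
Part (a) follows from $(t-1)_+\le e^{-t}-1+t$ and $N[Z_r]\le1$.

(b) Let $p=1\wedge r\varphi(\lambda)$. Either $u_r(\lambda)\le\lambda/2$, or $\lambda-u_r(\lambda)\ge r\psi(\lambda/2)\ge r\psi(\lambda)/4$. So the integral in (5) is at least $p/4-\alpha r$, which is at least $p/8$ for small $r$ and large $\lambda$.

By (a) and (1), $F_r(x/\lambda)\le x^{\delta-1}p$ for $x\le1$. Choose $\eta$ with $\eta^\delta/\delta=1/16$. Splitting the integral at $\eta$ gives $F_r(\eta/\lambda)\ge p/16$. Now replace $\lambda$ by $\eta\lambda$ and use $\varphi(\eta\lambda)\ge\eta\varphi(\lambda)$.

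(c) Put $f_\lambda(\theta)=\varphi(\theta\lambda)/\varphi(\lambda)$. Along some sequence $\lambda\to\infty$ we have $f_\lambda'(1)\to1$. By concavity,
$$\theta\le f_\lambda(\theta)\le1-(1-\theta)f_\lambda'(1)\qquad(0\le\theta\le1),$$
so $f_\lambda(\theta)\to\theta$ uniformly on $[0,1]$. Multiplying each $\lambda$ by a suitable factor in $[1/3,1]$ preserves this convergence and makes $r=1/\varphi(\lambda)$ a power of $2$.

For $\theta\in(0,1]$, the function $U(t)=u_{tr}(\theta\lambda)/\lambda$ solves $U'=-Uf_\lambda(U)$ with $U(0)=\theta$. Hence $U(t)\to\theta/(1+t\theta)$, and (5) gives
$$\int_0^\infty e^{-\theta x}F_{tr}(x/\lambda)\,dx\to\frac t{1+t\theta}=\int_0^\infty e^{-\theta x}e^{-x/t}dx .$$
The functions $F_{tr}(\cdot/\lambda)$ are monotone and bounded by $1$. Helly's theorem and uniqueness of Laplace transforms finish the proof. ∎

Let $Q_a=N(dT)\,\ell^a(dy)$, a measure of mass at most $1$. For $s<a$, let $S_{y,s}$ be the subtree above level $a-s$ that contains $y$. It contains every $z$ with $d_T(y,y\wedge z)<s$. Under $Q_a$, put $\mu_0=\ell^a$ and $\mu_1=m$.

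**Lemma 2.** For $0<s<a$, $r\ge s$ and $x>0$,
$$Q_a\big(m(B(y,s))>2sx\big)\le2F_s(x/2)+\frac1s\int_0^{2s}F_u(x/2)\,du,\tag{6}$$
$$Q_a\big(\mu_\iota(S_{y,s}\cap B(y,r))>r^\iota x\big)\le Cs\,\varphi(1/x).\tag{7}$$

*Proof.* The branching property gives $Q_a[G(S_{y,s})]\le N[Z_sG(T)]$ for $G\ge0$.

The ball $B(y,s)$ lies in $S_{y,s}$, within distance $2s$ of its root. With $\bar Z=\frac1{2s}\int_0^{2s}Z_u\,du$,
$$Z_s1_{\{\bar Z>x\}}\le Z_s1_{\{Z_s>x\}}+\bar Z1_{\{\bar Z>x\}}\le2(Z_s-x/2)_++2(\bar Z-x/2)_+ .$$
Jensen's inequality gives (6).

For $\iota=0$, (7) follows from $N[Z_s;Z_s>x]\le2F_s(x/2)$ and Lemma 1(a).

For $\iota=1$, it suffices to bound $N[Z_s;\int_0^sZ_u\,du>rx/2]$ and $N[Z_s;\int_s^{s+r}Z_u\,du>rx/2]$. Since $r\ge s$, the first is at most $Cs\varphi(1/x)$ by the argument for (6). By Markov's inequality given $Z_s$, the second is at most $N[Z_s(1\wedge 2Z_s/x)]$. Now use $t(1\wedge t)\le4(e^{-t}-1+t)$ and (5). ∎

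We also use the **mass distribution principle**. Let $\mu$ be a finite measure. Suppose that for $\mu$-a.e. $y$, all sufficiently small closed sets $U\ni y$ satisfy $\mu(U)\le\eta\,g(\operatorname{diam}U)$. Then $\mathcal H^g\ge\mu/\eta$.

## 3. The convergent case and Theorem A(1)

The next proposition is due to [DL3] for stable trees and doubling gauges.

**Proposition 3.** Let $\psi$ be arbitrary. If $I_1(g)<\infty$, then $\mathcal H^g(T)=\infty$ a.e. If $I_0(g)<\infty$, then $\mathcal H^g(T(a))=\infty$ a.e. on $\{T(a)\neq\emptyset\}$.

*Proof.* Apply (7) with $s=r=r_n$ and $x=\eta g(r_{n+1})/r_n^\iota$. By (4) and Borel–Cantelli, $Q_a$-a.e. we have $\mu_\iota(B(y,r_n))\le\eta g(r_{n+1})$ for large $n$. This holds for all $a,\eta>0$. Apply the mass distribution principle and let $\eta\to0$. ∎

**Proposition 4.** Theorem A(1) holds.

*Proof.* Related zero–one laws for quadratic branching appear in [LP, DL3]. If $\liminf_{r\to0}g(r)/r>0$, Proposition 3 applies. Otherwise every segment is $\mathcal H^g$-null, and we assume this from now on.

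Let $\rho$ be the exploration process started from $0$, and $H_t=\sup\operatorname{supp}\rho_t$ its height process. Let $p$ be the projection of $[0,\infty)$ onto the tree coded by $H$. Set $A_t=\mathcal H^g(p([0,t]))$.

For a finite stopping time $\tau$, the Markov property of $\rho$ reads $\rho_{\tau+t}=[k_{-I^\tau_t}\rho_\tau,\rho^\tau_t]$; see [DL1, §1.2] and [AD, §2.2]. Here $\rho^\tau$ and $I^\tau$ are the exploration and infimum processes of the shifted Lévy process, $k_x$ erases mass $x$ from the top, and the bracket is concatenation. Consequently
$$H^\tau_t=H_{\tau+t}-\min_{[\tau,\tau+t]}H$$
is a copy of $H$, independent of the past at $\tau$.

The ancestral line of $p(\tau)$ is $\mathcal H^g$-null. Outside this line, $p([\tau,\tau+t])$ is disjoint from $p([0,\tau])$, and is the disjoint union of the pieces coded by the excursions of $H^\tau$ on $[0,t]$. Therefore $\mathcal H^g(p([\tau,\tau+t]))=A_t^\tau$ and
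$$A_{\tau+t}=A_\tau+A^\tau_t,\tag{8}$$
where $A^\tau$ is a copy of $A$ independent of the past.

Let $\zeta=\inf\{t:A_t=\infty\}$. By Blumenthal's law for the Lévy process, either $\zeta=0$ a.s. or $\zeta>0$ a.s. In the first case the image of every rational interval has infinite measure, so $\mathcal H^g(T)=\infty$, $N$-a.e.

In the second case, $A$ is left-continuous, and continuous on $[0,\zeta)$, because $\mathcal H^g$ has no atoms. By (8), $(A_{t+})$ is a possibly killed subordinator with no jumps before $\zeta$. So $A_t=ct$ for $t<\zeta$, with $c$ constant. By left-continuity, $A_{\zeta\wedge n}<\infty$. Then (8) at $\zeta\wedge n$ gives $\zeta>\zeta\wedge n$ for every $n$, so $\zeta=\infty$.

Images of disjoint open intervals overlap only in null sets. Hence $\mathcal H^g(V)=c\operatorname{Leb}(p^{-1}V)=c\,m(V)$ for every open $V$. The excursions of $H$ form a Poisson process with intensity $N$, so $\mathcal H^g=c\,m$ holds $N$-a.e. ∎

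## 4. The recursion for optimal covers

Let $\mathcal C(E)=\inf\sum_i g(\operatorname{diam}U_i)$, where the infimum is over all countable covers of $E$, with no bound on diameters. This content is countably subadditive, is at most $\mathcal H^g$, and has the same null sets. On compact sets it is upper semicontinuous, hence measurable.

Define the *$r$-window* of $T$ as $T_r=T[r,(1+\iota)r]$, and put
$$c_n=r_n^{-\iota}\,N[\mathcal C(T_{r_n})],\qquad\lambda_n=r_n^\iota/g(6r_n).$$
We use the convention $F_r(1/0)=0$.

**Lemma 5.** For every $\psi$ and $g$,
$$c_{n-1}\le c_n\Big(1-\tfrac12F_{r_n}\Big(\frac1{c_n\lambda_n}\Big)\Big),\qquad c_n\lambda_n\le v(r_n).\tag{9}$$
In particular $c_n$ increases to a limit $c_\infty\in[0,\infty]$. Moreover, for integers $k\geq1$ and for $a>0$,
$$N[\mathcal H^g(T[0,k])]\le k\,c_\infty\quad(\iota=1),\qquad N[\mathcal H^g(T(a))]\le c_\infty\quad(\iota=0).\tag{10}$$

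*Proof.* Put $r=r_n$ and $w=r^\iota c_n$. The window has diameter at most $4r$, so $w\le g(6r)v(r)$. This is the second inequality of (9).

The set $E=T[2r,(2+\iota)r]$ has diameter at most $6r$. It is also the union of the $r$-windows of the subtrees above level $r$. By the branching property, the conditional expectation of $\mathcal C(E)$ given the tree below level $r$ is therefore at most
$$\min\big(g(6r),\,wZ_r\big)=wZ_r-\big(wZ_r-g(6r)\big)_+.$$
Hence $N[\mathcal C(E)]\le w\big(1-F_r(g(6r)/w)\big)$.

If $\iota=0$, then $E=T_{2r}$. If $\iota=1$, then $T_{2r}=E\cup T[3r,4r]$, and $N[\mathcal C(T[3r,4r])]\le w$ by the branching property at level $2r$. In both cases (9) follows.

For (10) with $\iota=1$, cover $T[r,k]$ by the $r$-windows of the subtrees above the levels $0,r,\dots,k-2r$. For $\iota=0$, use the single level $a-r$. Cover each window almost optimally by subsets of itself. All these sets have diameter at most $4r$, and the expected sum of the contents is at most $kc_n$, respectively $c_n$. Now apply Fatou's lemma. ∎

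**Lemma 6.** Assume $i_+<2$. Let $c_n\ge0$ and $\lambda_n>0$ be any sequences such that, for large $n$,
$$c_{n-1}\le c_n\Big(1-\kappa F_{r_n}\Big(\frac1{c_n\lambda_n}\Big)\Big),\qquad c_n\lambda_n\le Cv(r_n).$$
Suppose $\sum_n r_n\varphi(\lambda_n)=\infty$. Then $\lim c_n\in\{0,\infty\}$. If also $i_->1$, then $c_n=0$ for all large $n$.

*Proof.* The sequence $(c_n)$ is eventually nondecreasing. Suppose it is not eventually zero. Then $c_n\ge\varepsilon$ for large $n$, for some $\varepsilon\in(0,1)$.

Let $\mathcal G$ be the set of large $n$ for which $\varepsilon\lambda_n$ exceeds both $\Lambda$ and the threshold in Lemma 1(b). The other $\lambda_n$ are bounded, so $\sum_{\mathcal G}r_n\varphi(\lambda_n)=\infty$. For $n\in\mathcal G$,
$$c_{n-1}\le c_n\big(1-\kappa(1\wedge r_n\varphi(c_n\lambda_n))\big).$$
Since $\varphi(c_n\lambda_n)\ge\varepsilon\varphi(\lambda_n)$, the product of these factors is zero. Hence $c_n\to\infty$.

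Now let $i_->1$. By (3), $r_n\varphi(c_n\lambda_n)\le r_n\varphi(Cv(r_n))$ is bounded, so the minimum with $1$ may be removed after decreasing $\kappa$. By (2), $\varphi(c_n\lambda_n)\ge(c_n/\varepsilon)^\delta\varepsilon\varphi(\lambda_n)$. Using $(1-x)^{-\delta}\ge1+\delta x$, we obtain
$$c_{n-1}^{-\delta}-c_n^{-\delta}\ge\kappa\,r_n\varphi(\lambda_n)\qquad(n\in\mathcal G),$$
with $\kappa$ depending on $\varepsilon$. The left sides have a finite sum, which is a contradiction. ∎

**Proof of Theorem B.** The convergent case is Proposition 3. In the divergent case, (4) and Lemmas 5 and 6 give $c_\infty=0$, and (10) concludes. ∎

**Proof of Theorem A(2).** Take $\iota=1$ and suppose $g$ is exact. Then $c_n\le c(g)$, because $\mathcal C\le\mathcal H^g=c(g)m$ and $N[m(T[r,2r])]\le r$. Also $c_\infty>0$ by (10). So $0<c_\infty<\infty$, and Lemma 6 forces $I_1(g)<\infty$. Proposition 3 then gives $c(g)=\infty$, a contradiction. ∎

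## 5. Existence of exact gauges

We first show that finite dimension provides scales at which the recursion can be started from a controlled value. The next lemma uses the percolation method for dimension bounds; compare [Ly].

**Lemma 7.** Let $b>2$, $s_k=b^{-k}$ and $q_k=v(s_{k-1})/v(2s_k)$. If $q_1\cdots q_k\le Cg(2s_{k+1})$ for all $k$, then $c(g)>0$.

*Proof.* For each $k\ge1$, keep each subtree above level $1-s_k$ independently with probability $q_k$. A point of $T(1)$ *survives stage $k$* if the subtree of that level containing it is kept.

Let $w_{k,n}$ be the measure of the event that a tree with law $N$, placed at level $1-s_k$, contains a point of level $1$ surviving stages $k+1,\dots,n$. Then
$$w_{n,n}=v(s_n),\qquad w_{k-1,n}=u_{s_{k-1}-s_k}(q_kw_{k,n}).$$
If $w_{k,n}\ge v(2s_k)$, then $w_{k-1,n}\ge v(2s_{k-1}-s_k)\ge v(2s_{k-1})$. So $w_{0,n}\ge v(2)$ for all $n$. The sets of survivors are compact and decreasing, and $v(1)<\infty$. Hence, with positive measure, some point survives every stage.

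A subset of $T(1)$ with diameter in $[2s_{k+1},2s_k)$ lies in one subtree above level $1-s_k$. Given $T$, it contains a survivor with probability at most $q_1\cdots q_k\le Cg(\mathrm{diam})$. A given point survives with probability zero. So $\mathcal H^g(T)=0$ would leave no survivor. ∎

**Lemma 8.** Suppose $\dim_HT<\infty$. For each $\varepsilon>0$ there is $K>1$ such that $J(K\lambda)\varphi(\lambda)\le\varepsilon$ for arbitrarily large $\lambda$.

*Proof.* Suppose this fails for some $\varepsilon$. Then for each $K>1$ and all large $\lambda$,
$$J(\lambda)-J(K\lambda)\le\frac{\log K}{\varphi(\lambda)}\le\frac{\log K}\varepsilon\,J(K\lambda).$$
With $A=1+\varepsilon^{-1}\log K$, this says $v(Ar)\le v(r)/K$ for small $r$. Apply Lemma 7 with $b=2A$, so that $q_k\le1/K$ for large $k$. It gives $c(r^p)>0$ for $p=\log K/\log(2A)$. Since $p\to\infty$ as $K\to\infty$, the dimension is infinite. ∎

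**Proof of Theorem A(3).** Take $\iota=1$. We use two kinds of pairs $(r,h)$, where $r\in\{r_n\}$ is a scale and $h$ will be the value $g(6r)$. All bounds under $Q_a$ below hold for every $a>8r$.

*Brownian pairs of index $k\ge2$.* Take $(r,\lambda)$ far along the sequence of Lemma 1(c), and put $h=r\lambda^{-1}\log k$. Use Lemma 1(c), and (6) with $s=8r$ and $x=64\lambda^{-1}\log k$. We can then ensure
$$F_r\Big(\frac h{2r}\Big)\ge\frac1{2\sqrt k},\qquad Q_a\big(m(B(y,8r))>1024h\big)\le\frac5{k^2}.\tag{11}$$

*Terminal pairs of index $j\ge1$.* Let $K_j$ and a large $\lambda$ be given by Lemma 8 with $\varepsilon=2^{-j}$. Choose $r\in\{r_n\}$ with $J(K_j\lambda)\le r<2J(K_j\lambda)$, and put $h=r/\lambda$. Then $v(r)\le K_j\lambda$ and $r\varphi(\lambda)\le2^{1-j}$. Together with (7), this gives
$$\frac{h\,v(r)}r\le K_j,\qquad Q_a\big(m(B(y,8r))>h\big)\le C2^{-j}.\tag{12}$$

For each kind and each fixed index, $r$ and $h$ can be taken arbitrarily small.

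*The gauge.* Split $\{2,3,\dots\}$ into consecutive finite nonempty intervals $\Gamma_1,\Gamma_2,\dots$ such that
$$K_j\prod_{k\in\Gamma_j}\Big(1-\frac1{4\sqrt k}\Big)\le2 .$$
Block $j$ consists of one Brownian pair for each index in $\Gamma_j$, followed by a terminal pair of index $j$. List the blocks in order as $(t_i,h_i)_{i\ge1}$, choosing the pairs so that $t_{i+1}\le t_i/2$ and $h_{i+1}\le h_i/2$. Let $g$ be a continuous gauge with $g=h_i$ on $[8t_{i+1},6t_i]$.

*Lower bound.* By (11), (12) and Borel–Cantelli, $m$-a.e. $y$ satisfies $m(B(y,8t_i))\le1024h_i$ for large $i$. A set containing $y$ with diameter in $[8t_{i+1},8t_i)$ lies in this ball, and its $g$-value is at least $h_i$. So $c(g)\ge1/1024$.

*Upper bound.* Let $r_{n'}$ and $r_{n''}$ be the first and last scales of block $j$. By (9) and (12), $c_{n''}\le K_j$. Suppose $c_{n'-1}>2$. Then $c_n>2$ for all $n\ge n'$. By (9) and (11), a Brownian scale $r_n$ of index $k$ in the block satisfies $c_{n-1}\le c_n(1-1/(4\sqrt k))$. Multiplying these inequalities gives $c_{n'-1}\le2$, a contradiction.

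Thus $c_{n'-1}\le2$ for every block, and $c_\infty\le2$. By (10), $c(g)<\infty$. ∎

## 6. Super-Brownian motion: proof of Theorem C

Given $T$, let $W:T\to\mathbb R^d$ be Brownian motion indexed by $T$, vanishing at the root. It has a continuous version because $i_->1$. We keep the notation $N$ and $Q_a$ for the enlarged measures. The branching property extends to $(T,W)$, with $W$ recentred at the root of each subtree.

By [DL2, §6], we may write $Y_t=\sum_i(x_i+W^i)_*\ell_i^t$ for $t>0$, where $(x_i,T^i,W^i)$ is Poisson with intensity $Y_0\otimes N$. Then
$$\operatorname{supp}Y_t\subset\bigcup_i\big(x_i+W^i(T^i(t))\big),\qquad\mathcal R\subset\bigcup_i\big(x_i+W^i(T^i)\big).$$
Moreover $\operatorname{supp}Y_t$ carries the image of each $\ell^t_i$, and $\mathcal R$ carries the image of each $m_i$. So it suffices to work with one tree.

Put $\tilde g(r)=g(\sqrt r)$. The integrals in Theorem C are $\frac12I_0(\tilde g)$ and $\frac12I_1(\tilde g)$.

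### 6.1 The divergent case

Assume $I_\iota(\tilde g)=\infty$, and now put $c_n=r_n^{-\iota}N[\mathcal C(W(T_{r_n}))]$. The new difficulty is that $W(T_r)$ has no deterministic diameter bound. Fix a large $n$ and let $r=r_n$.

**Step 1: chaining.** For $k\ge0$, cut $[r,(1+\iota)r]$ into $2^{\iota k}$ equal intervals (a single point if $\iota=0$). To each interval attach the level lying $r_{n+k}$ below its left endpoint. Call these the levels of generation $k$. The only level of generation $0$ is $0$. A level of generation $k\ge1$ lies above the level of its parent interval, by at most $2r_{n+k}$.

Let $K\ge1$. Call a subtree above a level of generation $k\geq1$ *bad* if the values of $W$ at its root and at that root's ancestor on the parent level differ by more than $K2^{-k/4}\sqrt r$. Given $T$, this has probability at most
$$\epsilon_k(K)=C\exp(-K^22^{k/2}/8).$$
Since $\sum_{k\ge1}2^{-k/4}<6$ and $W$ is continuous, every $y\in T_r$ with $|W(y)|\ge6K\sqrt r$ lies in the $r_{n+k}$-window of a bad subtree of some generation $k$. The branching property and (3) give
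$$N\Big(\sup_{T_r}|W|\ge6K\sqrt r\Big)\le\sum_{k\ge1}2^k\epsilon_k(K)v(r_{n+k})\le Cv(r)e^{-K^2/16},\tag{13}$$
$$N\big[\mathcal C\big(W(T_r)\setminus B(0,6K\sqrt r)\big)\big]\le r^\iota\sum_{k\ge1}2^k\epsilon_k(K)\,c_{n+k}.\tag{14}$$
The set $W(T_r)$ can be covered by $C(1+\sup_{T_r}|W|/\sqrt r)^d$ sets of diameter $\sqrt r$. Hence (13) gives $c_n\le C\tilde g(r_n)v(r_n)r_n^{-\iota}$.

**Step 2: regularization.** Put $L=2^{1+1/\delta}$ and $\bar c_n=\sup_{k\ge0}L^{-k}c_{n+k}$. By Step 1 and (3),
$$\bar c_n\le C\tilde g(r_n)v(r_n)r_n^{-\iota}.\tag{15}$$
Fix $K$ so large that $\sum_k(2L)^k\epsilon_k(K)\le1/2$ and a standard Gaussian vector has norm at most $K$ with probability at least $1/2$. Put $w=r^\iota\bar c_n$. Then $N[\mathcal C(W(T_r))]\le w$, and the left side of (14) is at most $w/2$.

**Step 3: the recursion.** As before, $E=T[2r,(2+\iota)r]$ is the union of the $r$-windows of the subtrees above level $r$. Call such a subtree *near* if $|W|\le K\sqrt r$ at its root. Put $Z'=\ell^r(|W|\le K\sqrt r)$ and $h=g(14K\sqrt r)$. We compare two covers of $W(E)$, conditionally on the spatial tree below level $r$.

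* Cover the image of each window separately. The expected cost is at most $wZ_r$.
* Use the ball $B(0,7K\sqrt r)$, and cover what remains of each image separately. A near subtree now contributes at most $w/2$ in place of $w$. The expected cost is at most $h+wZ_r-wZ'/2$.

So the conditional expectation of $\mathcal C(W(E))$ is at most $wZ_r-(wZ'/2-h)_+$. Given $T$, the mean of $Z'$ is at least $Z_r/2$. By Jensen's inequality,
$$N[\mathcal C(W(E))]\le w\big(1-\tfrac14F_r(4h/w)\big).$$
If $\iota=1$, the set $W(T[3r,4r])$ adds at most $w$. With $\lambda_n=r_n^\iota/(4g(14K\sqrt{r_n}))$, we get in both cases
$$c_{n-1}\le\bar c_n\Big(1-\tfrac18F_{r_n}\Big(\frac1{\bar c_n\lambda_n}\Big)\Big).$$
Since $\bar c_{n-1}=\max(c_{n-1},\bar c_n/L)$ and $L\ge2$, the same bound holds for $\bar c_{n-1}$.

By (4), (15) and Lemma 6, $\bar c_n=0$ for large $n$. Thus $\mathcal H^g(W(T_{r_n}))=0$ a.e. for large $n$. By the branching property, a.e. $\mathcal H^g(W(T(t)))=0$ if $\iota=0$, and $\mathcal H^g(W(T))=0$ if $\iota=1$. ∎

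### 6.2 The convergent case

In the critical dimension, a union bound over radii loses a logarithm. We avoid this loss with a Gaussian form of the Fefferman–Stein maximal inequality [FS]. Let $p_s$ be the heat kernel, and let $\bar B$ denote closed balls.

**Lemma 9.** If $\nu$ is a finite measure on $\mathbb R^d$ and $\xi$ has density $p_s$, then
$$P\Big(\sup_{\varrho\le\sqrt s}\varrho^{-d}\nu(\bar B(\xi,\varrho))>x\Big)\le\frac Cx\int p_{2s}\,d\nu .$$

*Proof.* By Vitali's covering lemma, the relevant values of $\xi$ are covered by balls $5B_i$, where the $B_i$ are disjoint, have radii $\varrho_i\le\sqrt s$, and satisfy $\nu(B_i)>x\varrho_i^d$. If $u\in5B_i$ and $z\in B_i$, then $|u-z|\le6\sqrt s$, so $p_s(u)\le Cp_{2s}(z)$. Thus $P(\xi\in5B_i)\le Cx^{-1}\int_{B_i}p_{2s}\,d\nu$. Sum over $i$. ∎

Assume $I_\iota(\tilde g)<\infty$, and work under $Q_a$ with $\mu=\mu_\iota$. For integers $j\le k$, put
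$$E_{j,k}=\{z:\ r_{k+1}\le d_T(y,y\wedge z)<r_k,\ \ r_{j+1}\le d_T(y,z)<r_j\}.$$
These sets partition $T$, apart from $y$ and its descendants. Letting $s\to0$ in (7) shows that the latter form a $\mu$-null set. Let $M_{j,k}=\mu(E_{j,k})$, let $\nu_{j,k}$ be the image of $\mu|_{E_{j,k}}$ under $W$, and put
$$D_{j,k}=\frac1{\tilde g(r_j)}\max\Big(M_{j,k},\ r_j^{d/2}\sup_{\varrho\le\sqrt{r_j}}\varrho^{-d}\nu_{j,k}(\bar B(W(y),\varrho))\Big).$$
Since $g$ is nondecreasing and $g(\varrho)/\varrho^d$ is nonincreasing,
$$\nu_{j,k}(\bar B(W(y),\varrho))\le D_{j,k}\,g(\varrho)\qquad\text{for all }\varrho>0.\tag{16}$$

**Step 1: a conditional tail bound.** With $V_{j,k}=M_{j,k}/\tilde g(r_j)$, we claim that
$$P(D_{j,k}>x\mid T,y)\le C(k-j+1)\,V_{j,k}/x.\tag{17}$$
Assume $E_{j,k}\ne\emptyset$. Let $s=r_{k+1}$, and let $y'$ be the ancestor of $y$ at distance $s$. The increment $W(y)-W(y')$ has density $p_s$. It is independent of $W(y')$ and of $W$ on $E_{j,k}$. For $z\in E_{j,k}$,
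$$E\big[p_{2s}(W(z)-W(y'))\mid T,y\big]=p_{2s+d_T(y',z)}(0)\le Cr_j^{-d/2}.$$
So Lemma 9 shows that the radii $\varrho\le\sqrt s$ contribute at most $CV_{j,k}/x$ to (17).

For $j\le i\le k$, the conditional mean of $\nu_{j,k}(\bar B(W(y),\sqrt{r_i}))$ is at most $C(r_i/r_j)^{d/2}M_{j,k}$. By Markov's inequality, each of the $k-j+1$ ranges $\sqrt{r_{i+1}}\le\varrho\le\sqrt{r_i}$ also contributes at most $CV_{j,k}/x$. This proves (17).

**Step 2: summation.** Let $\theta=1-\delta/2$. Integrating (17) gives
$$E[1\wedge D_{j,k}\mid T,y]\le C(k-j+1)(1\wedge V_{j,k})^\theta.$$
Put $\lambda_j=\Lambda\vee(r_j^\iota/\tilde g(r_j))$. If $r_k<a$, then $E_{j,k}\subset S_{y,r_k}\cap B(y,r_j)$. By (7) and (1),
$$Q_a(V_{j,k}>x)\le Cr_k\,\varphi(\lambda_j)\,x^{\delta-1}\qquad(0<x\le1).$$
Since $\theta>1-\delta$, it follows that
$$\sum_{k\ge j,\ r_k<a}Q_a[1\wedge D_{j,k}]\le C\varphi(\lambda_j)\sum_{k\ge j}(k-j+1)r_k\le Cr_j\varphi(\lambda_j).$$
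By (4), the right side is summable over $j\ge j_0$, for each $j_0\in\mathbb Z$. For such $j$, only finitely many pairs have $r_k\ge a$, and each $D_{j,k}$ is finite by (17). As $T$ is bounded, $E_{j,k}$ is empty for all sufficiently negative $j$. Hence $\sum_{j,k}D_{j,k}<\infty$, $Q_a$-a.e.

**Step 3: conclusion.** Take $a=t$ if $\iota=0$, and integrate over $a$ if $\iota=1$. By (16), for $\mu$-a.e. $y$ the ratio
$$W_*\mu(\bar B(W(y),\varrho))/g(\varrho)$$
is bounded in $\varrho$. By the mass distribution principle, applied on the sets where the bound is at most $n$, every Borel set of positive $W_*\mu$-measure has positive $\mathcal H^g$-measure.

If $g(\varrho)/\varrho^d\to\infty$, then each term $\nu_{j,k}(\bar B(W(y),\varrho))/g(\varrho)$ tends to $0$, because $D_{j,k}<\infty$. By (16) and dominated convergence, so does their sum. Every such Borel set then has infinite $\mathcal H^g$-measure. This completes the proof of Theorem C. ∎

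## 7. The hypotheses are needed

The Brownian tree has an exact gauge, so Theorem B needs $i_+<2$. For the other hypotheses, consider any $\psi$ with $\varphi(\lambda)=(\log\lambda)^{3+o(1)}$. Two examples are:

* $\pi(dx)=x^{-2}\log^2(1/x)1_{\{x<1\}}dx$ with $\alpha=\beta=0$. Here $i_\pm=1$.
* $\psi(\lambda)=\sum_{k\ge1}(k!)^3\lambda^2/(\lambda+e^{k!})$, whose Lévy measure is a sum of exponential densities. At $\lambda=e^{k!}/k$ the $k$-th term dominates, so $i_+=2$.

For any such $\psi$ we have $\log v(r)=r^{-1/2+o(1)}$. In Lemma 7 with $b=4$,
$$-\log q_k=\int_{2s_k}^{4s_k}\varphi(v(u))\,du=s_k^{-1/2+o(1)}.$$
So the gauge $g_\circ(r)=\exp(-r^{-2/5})$ has $c(g_\circ)>0$, although $I_1(g_\circ)=\infty$. The first example therefore shows that Theorem B needs $i_->1$.

Next suppose that some $g$ is exact. As in the proof of Theorem A(2), $0<c_\infty<\infty$. By (9), $F_{r_n}(x_n)\to0$, where $x_n=g(6r_n)/(r_nc_n)$. Now
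$$e^{-\alpha r}-F_r(x)=N[Z_r\wedge x]\le2x\,u_r(1/x),$$
so $u_{r_n}(1/x_n)\ge1/(3x_n)$ for large $n$. The differential equation for $u$ gives $r_n\varphi(1/(3x_n))\le\log3$. Hence $g(r)\ge\exp(-r^{-1/3+o(1)})$, so $g/g_\circ\to\infty$ and $c(g)=\infty$. This is a contradiction.

The second example thus has $i_+=2$ and no exact gauge, so Theorem A(3) needs its dimension hypothesis.
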